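# Perelman's collapsing theorem by cutting along spheres and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a 3-manifold which is locally volume collapsed under a lower sectional curvature bound is a graph-manifold. No bound on the derivatives of curvature is assumed, and convex toral boundary is allowed. We cut the manifold along level surfaces of almost convex functions. By the Gauss–Bonnet formula these surfaces are spheres and tori, and the collapse lets us choose them without triple points. Surgery along innermost discs then gives the result. The proof uses no Gromov–Hausdorff limits, Alexandrov spaces, stability or fibration theorems, soul theorem, Ricci flow or hyperbolization.

**Contents**

0. Introduction
1. Small sets and families of spheres and tori without triple points
2. Almost convex functions and the cutting of collapsed 3-manifolds
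3. Thin doubles and the topology of non-collapsed balls
4. Proof of the collapsing theorem

## 0. Introduction

This paper gives an elementary proof of the collapsing theorem stated by Perelman in [Per03, Theorem 7.4]. We treat the strong form considered by Cao and Ge [CaG11, Theorem 0.1], in which Perelman's smoothness assumption is omitted.

### 0.1. The collapsing theorem and the two difficulties in its proof

Riemannian manifolds are taken to be connected, and curv denotes sectional curvature. By a *graph-manifold* we mean a connected sum of compact oriented 3-manifolds, each of which is a solid torus or splits along incompressible tori into Seifert fibred pieces.

**Theorem 0.1 (Perelman's collapsing theorem).** *Let $M_\alpha$ be compact oriented Riemannian 3-manifolds, each closed or bounded by convex incompressible tori, and let $\omega_\alpha\to0$. Assume the following.*

1. *Every $x\in M_\alpha$ has a radius $\rho\in(0,1)$, with $\rho\le\operatorname{diam}M_\alpha$, such that $\operatorname{Vol}B(x,\rho)\le\omega_\alpha\rho^3$ and $\operatorname{curv}\ge-\rho^{-2}$ on $B(x,\rho)$.*
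2. *Every boundary torus has diameter at most $\omega_\alpha$ and has a product collar of length one on which $|\operatorname{curv}+\frac14|\le\varepsilon$.*

*Then $M_\alpha$ is a graph-manifold for all large $\alpha$.*

We shall need neither hypothesis 2 nor incompressibility. Theorem 0.1 is an immediate consequence of the following statement.

**Theorem 0.1′.** *There is a universal $\omega>0$ with the following property. Let $M$ be a compact oriented Riemannian 3-manifold whose boundary is empty or consists of convex tori. Suppose that every $x\in M$ has a radius $0<\rho=\rho(x)\le\operatorname{diam}M$ such that*
$$\operatorname{Vol}B(x,\rho)\le\omega\rho^3,\qquad \operatorname{curv}\ge-\rho^{-2}\ \text{ on }B(x,\rho).\tag{0.1}$$
*Then $M$ is a graph-manifold.*

There are two difficulties. The local one is to control the topology of a ball without an upper curvature bound. This is usually done with Perelman's stability theorem [Kap07] and the soul theorem of Shioya and Yamaguchi for singular 3-dimensional spaces [SY00]. The global one is to assemble the local information. This is usually done by constructing fibrations by circles, discs, spheres and tori, and making them compatible.

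### 0.2. The classification of 3-manifolds and earlier proofs

In Perelman's proof of geometrization, Theorem 0.1 identifies the thin part of a Ricci flow with surgery at large times. Proofs that build and match local fibrations were given by Shioya–Yamaguchi [SY00, SY05], Morgan–Tian [MT08], Cao–Ge [CaG11] and Kleiner–Lott [KL14]. The recent formalization of geometrization [L+26] follows Kleiner and Lott. Morgan–Tian and Kleiner–Lott work under the smoothness assumption. Kleiner and Lott also explain how to remove it, using the stability theorem and the singular soul theorem.

The proof closest to ours is that of Bessières, Besson, Boileau, Maillot and Porti [BBBMP10], who replace the matching of fibrations by a covering argument. They treat closed, irreducible, non-simply connected manifolds under the smoothness assumption. Their conclusion rests on simplicial volume and on Thurston's hyperbolization theorem for Haken manifolds.

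### 0.3. Outline of the proof and sources of the ideas

Call a subset of $M$ *small* if it lies in a submanifold which is a graph-manifold with some balls removed. The proof has three steps.

* In §1 we show that $M$ is a graph-manifold if spheres and tori without triple points cut it into small regions.
* In §2 we find such surfaces in a collapsed manifold, provided that its collapsed balls are small. This settles the global difficulty.
* In §3 we show that these balls are small. Each lies in an almost convex domain, which can be shrunk until it is very thin. The double of the thin domain is again collapsed, and §2 applies to it for elementary reasons. This settles the local difficulty.

We quote only classical 3-manifold topology, the comparison theorems of Riemannian geometry, Greene–Wu smoothing and the Lovász local lemma.

Several ingredients are borrowed.

* The volume scale is used in [BBBMP10], and its Lipschitz modification in [KL14].
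* Using small volume to exclude top-dimensional incidences goes back to Gromov [Gro82].
* Lemma 2.1 combines the exhaustion of Cheeger–Gromoll [CG72] with a counting argument of Gromov [Gro81]. Petrunin [Pet09] applied Gauss–Bonnet to level sets of smoothed distance functions; see also [Hu26] for smoothed Busemann functions.
* Doubling a convex domain as a hypersurface is a known device, used for instance in [CW15].
* Lemma 3.2 is a version of Perelman's construction of strictly convex functions [Per94, GW97], which Kapovitch [Kap02] carried over to non-collapsed manifolds.
* For related results on covers of 3-manifolds by simple sets, see [HM69, GGH13].

To our knowledge, Proposition 1.3, Theorem 2.2 and the application of the latter to thin doubles are new.

**Conventions.** All 3-manifolds are oriented, and corners are rounded without comment. We write $B(p,r)$ for the open ball and $S(p,r)$ for the set of points at distance $r$ from $p$. The letter $C$ denotes universal constants, which may change from line to line.

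## 1. Small sets and families of spheres and tori without triple points

The following picture motivates this section.

**Example 1.0.** Let $M=F\times S^1$, where $F$ is a closed surface and the circle is short. Cover $F$ by little discs whose boundaries are in general position. These boundaries lift to tori in $M$ which meet in circles and have no triple points. Each complementary region lies in a solid torus.

### 1.1. Graph-manifolds with punctures

A *block* is a compact connected 3-manifold whose boundary, possibly empty, consists of spheres and tori. Let $\mathcal G$ be the class of compact 3-manifolds whose components become graph-manifolds when all boundary spheres are capped by balls. A torus is *incompressible* if it is $\pi_1$-injective. By the loop theorem, this means that it has no compressing disc.

**Theorem 1.1** (Waldhausen [Wal67]; see also [Mat07, §2.4]). *The class $\mathcal G$ is closed under*

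* *(a) gluing along boundary spheres and boundary tori;*
* *(b) cutting along embedded spheres and incompressible tori.*

These facts are classical. For tori, (a) says that a union of Seifert pieces along arbitrary tori is a graph-manifold. For spheres, (b) follows from uniqueness of the prime decomposition. For tori, (b) holds because an incompressible torus can be placed in a Seifert piece of a prime summand, where it is vertical or horizontal.

We record three standard consequences of these facts and of general position.

First, *$\mathcal G$ is closed under attaching 2-handles and under cutting along properly embedded discs.* Attaching a 2-handle amounts to gluing on a punctured $S^3$, solid torus or $T^2\times I$. Now let $D$ be a disc with boundary in a boundary component $F$. If $\partial D$ bounds a disc $D'\subset F$, then cutting along $D$ is the same, up to a puncture, as cutting along a sphere parallel to $D\cup D'$. Otherwise a regular neighbourhood of $F\cup D$ is a punctured solid torus, and cutting along $D$ amounts to splitting it off along a sphere.

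Second, by repeating the last operation we can write any block as
$$U=U'\cup Z_1\cup\dots\cup Z_n.\tag{1.1}$$
Here the $Z_j$ are disjoint punctured solid tori, glued to the block $U'$ along spheres. The boundary tori of $U'$ belong to $\partial U$ and are incompressible in $U'$.

Third, the usual innermost circle argument gives the following.

**(1.2)** *Let $\Sigma$ be a finite disjoint union of spheres and tori in a 3-manifold. If one of the tori is compressible, then some torus of $\Sigma$ has a compressing disc whose interior misses $\Sigma$.*

### 1.2. Small sets

A subset of a closed 3-manifold $M$ is *small* if it lies in a compact submanifold $G\subset M$ with $G\in\mathcal G$. After adding a collar, we may assume that it lies in the interior of $G$. Smallness passes to subsets and is invariant under ambient isotopy.

**Lemma 1.2.**

* *(a) If a compact 3-dimensional submanifold $A\subset M$ is small, it stays small when a 2-handle is attached to it inside $M$.*
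* *(b) If the double of a block $X$ belongs to $\mathcal G$, then $X\in\mathcal G$.*
* *(c) Let $V\subset M$ be an open set which embeds in $S^3$ and whose components have free fundamental groups. Then every block $U\subset V$ is small.*

*Proof.* (a) Let $D$ be the core of the handle, so that $D\cap A=\partial D$. Choose $G\in\mathcal G$ with $A\subset\operatorname{int}G$ and $\partial G$ transverse to $D$. An innermost circle of $D\cap\partial G$ bounds a disc $D'\subset\operatorname{int}D$, which misses $A$. If $D'\subset G$, cut $G$ along $D'$. Otherwise attach a 2-handle to $G$ along $D'$.

The new $G$ belongs to $\mathcal G$ and contains $A$, and its boundary meets $D$ in fewer circles. When no circle is left, $A\cup D\subset\operatorname{int}G$. The handle can then be isotoped into $G$.

(b) Decompose $X$ as in (1.1). The group $\pi_1X'$ is a free factor of $\pi_1X$, and the double retracts onto $X$. So the boundary tori of $X'$ are incompressible in the double. Theorem 1.1(b) gives $X'\in\mathcal G$, and Theorem 1.1(a) gives $X\in\mathcal G$.

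(c) Regard $V$ as a subset of $S^3$. Among the blocks in $V$ containing $U$, take one with the fewest boundary tori, rename it $U$, and decompose it as in (1.1).

Suppose that $\partial U'$ contains a torus. It is compressible in $V$, because a free group contains no $\mathbb Z^2$. By (1.2), some torus $T\subset\partial U'$ has a compressing disc $D\subset V$ whose interior misses $\partial U'$. This disc does not lie in $U'$. Since $T$ separates $S^3$, the interior of $D$ lies on the side of $T$ opposite to $U$. Attaching a 2-handle to $U$ along $D$ lowers the number of boundary tori, a contradiction.

Thus $U'\subset S^3$ is bounded by spheres. It is a punctured $S^3$ by Alexander's theorem, and so $U\in\mathcal G$. ∎

### 1.3. Recognizing a graph-manifold

**Proposition 1.3.** *Let $\Sigma$ be the union of finitely many embedded spheres and tori in a closed 3-manifold $M$. Suppose that they are pairwise transverse and that no three have a common point. If every component of $M\setminus\Sigma$ is small, then $M\in\mathcal G$.*

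*Proof.* Let $\mathcal N$ be a regular neighbourhood of $\Sigma$, and let $E=\overline{M\setminus\mathcal N}$. We shall simplify $\Sigma$ while keeping every component of $E$ small. The double curves of $\Sigma$ are disjoint circles.

*Step 1: removing inessential double curves.* Suppose that a double curve bounds a disc in one of the surfaces $F$. Choose an innermost such disc $D\subset F$, with $\partial D\subset F\cap F'$. Its interior meets no other surface. Surger $F'$ along $D$: remove a thin annulus around $\partial D$ and add two parallel copies of $D$, one on each side of $F$.

The result is again a transverse family of spheres and tori without triple points, and it has one double curve fewer. The new discs shave two thin slabs off the regions adjacent to $D$, which changes those regions only by an isotopy. Each slab becomes a 2-handle attached to the region on the other side of the removed annulus. So $E$ changes by the attachment of two 2-handles, and its components stay small by Lemma 1.2(a).

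We may therefore assume that every double curve is essential in both surfaces containing it.

*Step 2: making the surfaces disjoint.* Now each sphere is disjoint from all the other surfaces. Each torus is either disjoint from the others or cut into annuli by its double curves. A component of $\mathcal N$ that contains a double curve thus consists of solid tori around the double curves, joined by thickened annuli attached along longitudes. It is a circle bundle over a surface. The other components of $\mathcal N$ are $S^2\times I$ or $T^2\times I$.

Hence $\mathcal N\in\mathcal G$, and $\partial\mathcal N$ is a disjoint family of spheres and tori with small complementary regions. Replace $\Sigma$ by $\partial\mathcal N$.

*Step 3: removing compressible tori.* If a torus of $\Sigma$ is compressible in $M$, surger along a disc given by (1.2). This cuts $E$ along a disc and attaches a 2-handle to it, so its components stay small. The number of tori drops. We may therefore assume that all tori of $\Sigma$ are incompressible in $M$.

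Now let $A$ be a component of $E$, and choose $G\in\mathcal G$ with $A\subset\operatorname{int}G$. The boundary of $A$ consists of spheres and of tori that are incompressible in $G$. So $A\in\mathcal G$ by Theorem 1.1(b), and $M\in\mathcal G$ by Theorem 1.1(a). ∎

## 2. Almost convex functions and the cutting of collapsed 3-manifolds

For a Lipschitz function $u$, the inequality $\nabla^2u\ge c$ means that $(u\circ\gamma)''\ge c$ as a distribution along every unit speed geodesic $\gamma$. Upper bounds are read in the same way. Write $d_q=d(q,\cdot)$. Hessian comparison gives $\nabla^2d_q\le\lambda^{-1}\coth(d_q/\lambda)$ when $\operatorname{curv}\ge-\lambda^{-2}$ along the relevant minimizing geodesics.

By *smoothing* we mean the Riemannian convolution of Greene and Wu [GrW79]. Let $u$ be Lipschitz near a compact set. On that set its smoothings converge to $u$ uniformly, and their gradients converge almost everywhere. Smoothing preserves the following, up to an arbitrarily small error:

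* bounds $|\nabla u|\le c$;
* upper and lower bounds on $\nabla^2u$;
* almost everywhere inequalities $\langle\nabla u,Y\rangle\ge\varphi$, with $Y$ and $\varphi$ continuous.

### 2.1. Level surfaces that are spheres and tori

**Lemma 2.1.** *There are universal constants $N\in\mathbb N$ and $\eta_*\in(0,\frac1{10}]$ with the following property. Let $p$ be a point of a closed Riemannian 3-manifold, and let $0<R_0<\dots<R_N$ satisfy $\eta_k:=10R_k/R_{k+1}\le\eta_*$. Suppose that $\operatorname{curv}\ge-R_N^{-2}$ on $B(p,3R_N)$ and that $S(p,R_N)\ne\emptyset$.*

*Then the following holds for some $k<N$. Rescale so that $R_k=1$, and put $\eta=\eta_k$ and $B=B(p,1)$. Then $\operatorname{curv}\ge-\eta$ on $B(p,100)$, and there is a smooth function $f$ on $B(p,3)$ such that, with $\Omega_t=\{x\in B:f(x)\le t\}$ and $m=\min_{\overline B}f$:*

* *(a) $f(p)=0$, $\ |\nabla f|\le6$, $\ \nabla^2f\ge-\eta$, and $f>3$ on $S(p,1)$;*
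* *(b) each $t\in[1,2]$ is a regular value of $f|_B$, and $\Omega_t$ is a block containing $B(p,\frac16)$;*
* *(c) $\operatorname{Vol}\Omega_{m+\varepsilon}\le C\varepsilon+\eta$ for $0<\varepsilon\le1$.*

*Proof.* Let $A_k$ be the set of initial unit vectors of minimizing geodesics of length $R_k$ from $p$. These sets are nonempty and decrease with $k$. Suppose that for each $k<N$ some vector of $A_k$ makes an angle at least $\frac14$ with all of $A_{k+1}$. These $N$ vectors are $\frac14$-separated in the unit 2-sphere, which is impossible if $N$ is large. So we can fix $k$ such that $A_k$ lies in the $\frac14$-neighbourhood of $A_{k+1}$.

Rescale so that $R_k=1$, and put $\lambda=R_{k+1}=10/\eta\ge100$. Then $\operatorname{curv}\ge-\lambda^{-2}\ge-\eta$ on $B(p,3\lambda)$.

(a) Let $b=\lambda-d(\cdot,S(p,\lambda))$. Then $b(p)=0$. On $B(p,4)$ we have $|\nabla b|=1$ almost everywhere, and $\nabla^2b\ge-\frac3{2\lambda}$ by Hessian comparison.

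Let $x\in S(p,1)$. Some unit speed minimizing geodesic $\sigma$ of length $\lambda$ from $p$ makes an angle less than $\frac14$ with a segment from $p$ to $x$. Toponogov's theorem gives $d(x,\sigma(1))\le\frac14\sinh1<0.3$. Since $b(\sigma(1))=1$, we get $b(x)>0.7$.

Let $f$ be a sufficiently fine smoothing of $5b$, shifted so that $f(p)=0$. Then (a) holds. We can also arrange that
$$\operatorname{Vol}\{x\in B:|\nabla f|<1\}\le\eta.\tag{2.1}$$

(b) Let $\gamma:[0,1]\to B(p,3)$ be a minimizing geodesic from $y$ to $x$, where $x,y\in\overline B$. Its speed is at most 2, so $(f\circ\gamma)''\ge-4\eta$. Hence
$$\langle\nabla f(x),\gamma'(1)\rangle\ge f(x)-f(y)-2\eta.\tag{2.2}$$
Taking $y=p$ shows that $|\nabla f|\ge\frac12$ on $B\cap\{f\ge1\}$. If $y=p$ and $x\in\Omega_t$ with $t\ge1$, we also have $f(\gamma(\tau))\le\tau t+2\eta\tau(1-\tau)\le t$. So for $t\in[1,2]$ the sets $\Omega_t$ are compact connected submanifolds, all diffeomorphic to one another.

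Put $\mu=\Delta f+3\eta\ge0$. The function $(3-f)_+$ has compact support in $B$. Integration by parts and Bishop's inequality give
$$\int_{\Omega_2}\mu\le\int_B(3-f)_+\,\mu=\int_{B\cap\{f<3\}}\big(|\nabla f|^2+3\eta(3-f)\big)\le C.\tag{2.3}$$

The eigenvalues of $\nabla^2f$ lie in $[-\eta,\mu]$. So for $t\in[1,2]$ the principal curvatures of $\partial\Omega_t$ lie in $[-2\eta,2\mu]$. By the Gauss equation, the negative part $K^-$ of its Gauss curvature is at most $\eta+4\eta\mu$. The coarea formula and (2.3) yield
$$\int_1^2\Big(\int_{\partial\Omega_t}K^-\Big)dt\le6\eta\int_{\Omega_2}(1+4\mu)\le C\eta.$$
Choose $\eta_*$ so that the right side is less than $4\pi$. By Gauss–Bonnet, some $\partial\Omega_t$ then has no component of genus at least two. The same follows for every $t\in[1,2]$. Finally, $f<1$ on $B(p,\frac16)$ by (a).

(c) Integrating by parts again and using (2.3), we obtain
$$\int_{\Omega_{m+\varepsilon}}|\nabla f|^2=\int_B(m+\varepsilon-f)_+\,\Delta f\le\varepsilon\int_{\Omega_2}\mu\le C\varepsilon.$$
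Together with (2.1), this proves (c). ∎

### 2.2. Collapse excludes triple points

**Theorem 2.2.** *There is a universal $w\in(0,1)$ with the following property. Let $M$ be a closed Riemannian 3-manifold. Suppose that every $p\in M$ has a radius $r=r(p)>0$ such that*

* *(i) $\operatorname{curv}\ge-r^{-2}$ on $B(p,r)$, and $\operatorname{Vol}B(p,r)\le wr^3$;*
* *(ii) every block contained in $B(p,r)$ is small.*

*Then $M\in\mathcal G$.*

*Proof. Step 1: a Lipschitz scale.* Very small balls in $M$ are almost Euclidean and $w<1$, so $\inf r>0$. Define
$$s(p)=\inf_{q\in M}\big(\tfrac1{10}r(q)+d(p,q)\big).$$
This function is positive and 1-Lipschitz, and $s\le r/10$. We claim that, with $s=s(p)$,
$$\operatorname{curv}\ge-s^{-2}\ \text{ on }B(p,10s),\qquad\operatorname{Vol}B(p,s)\le Cws^3.\tag{2.4}$$

The first assertion follows from (i). For the second, choose $q$ with $d(p,q)\le2s$ and $r(q)\le20s$. Then $B(p,s)\subset B(q,3s)\subset B(p,5s)$. If $r(q)\ge3s$, then $\operatorname{Vol}B(q,3s)\le w(20s)^3$. If $r(q)<3s$, then $\operatorname{Vol}B(q,3s)\le Cws^3$ by the Bishop–Gromov inequality at $q$.

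*Step 2: a cover with bounded overlap.* If $S(p,s(p)/10)$ is empty for some $p$, then $M$ itself is a block in $B(p,r(p))$, and (ii) gives $M\in\mathcal G$. Otherwise apply Lemma 2.1 at every $p$, with $R_N=s(p)/10$ and all $\eta_k=\eta_*$. We obtain a radius $R(p)$ and a function $f_p$ such that, in the original metric,
$$20\sigma s(p)\le R(p)\le s(p)/10,\qquad|\nabla f_p|\le6/R(p),$$
where $\sigma>0$ is universal.

Choose a maximal family of points $p_i$ for which the balls $B(p_i,\sigma s_i)$ are disjoint, where $s_i=s(p_i)$. The family is finite. Write $B_i=B(p_i,R(p_i))$ and $f_i=f_{p_i}|_{B_i}$.

By maximality, every $x\in M$ satisfies $d(x,p_i)<\sigma(s(x)+s_i)$ for some $i$. As $s$ is 1-Lipschitz, this gives $d(x,p_i)\le3\sigma s_i<R(p_i)/6$. So the sets $\{f_i<1\}$ cover $M$.

If $B_j$ meets $B_i$, then $\frac9{11}\le s_j/s_i\le\frac{11}9$, and
$$B(p_j,\sigma s_j)\subset B(p_i,s_i)\subset B(p_j,2s_i)\subset B(p_i,10s_i).$$
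By Bishop–Gromov, each of the disjoint balls $B(p_j,\sigma s_j)$ takes up a universal fraction of the volume of $B(p_i,s_i)$. So $B_i$ meets at most $n_0$ of the balls $B_j$, where $n_0$ is universal. In particular, $n_0$ does not depend on $w$.

*Step 3: choosing the levels.* Choose numbers $t_i\in[1,2]$ independently and uniformly at random, and let $F_i=f_i^{-1}(t_i)$. By Lemma 2.1(b), $F_i$ is a disjoint union of spheres and tori. By Sard's theorem for the maps $(f_i,f_j)$, the surfaces are almost surely pairwise transverse.

Let $i,j,l$ be distinct indices with $B_i\cap B_j\cap B_l\ne\emptyset$. The surfaces $F_i,F_j,F_l$ have a common point exactly when $(t_i,t_j,t_l)$ lies in the image of
$$(f_i,f_j,f_l):B_i\cap B_j\cap B_l\longrightarrow\mathbb R^3.$$
The Jacobian of this map is at most $Cs_i^{-3}$. By (2.4), this event has probability at most $Cw$.

Each variable $t_i$ occurs in at most $n_0^2$ of these events. So each event is mutually independent of all but at most $3n_0^2$ others. The Lovász local lemma [EL75] states that if finitely many events have probability at most $P$, each is mutually independent of all but at most $d\ge1$ others, and $4Pd\le1$, then with positive probability none occurs. It applies once $w$ is below a universal constant.

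We can therefore choose the $t_i$ so that the $F_i$ are pairwise transverse and have no triple points. A component of $M\setminus\bigcup F_i$ meets some set $\{f_i<1\}$ and misses $F_i$. It thus lies in the block $\{f_i\le t_i\}\subset B(p_i,r(p_i))$, which is small by (ii). Proposition 1.3 completes the proof. ∎

## 3. Thin doubles and the topology of non-collapsed balls

It remains to verify hypothesis (ii) of Theorem 2.2. We begin with two constructions.

### 3.1. Doubles and strictly convex functions

We use three standard formulas for a conformal change $\tilde g=e^{2u}g$. If $\nabla^2u\le\beta$, then
$$\widetilde{\operatorname{curv}}\ge e^{-2u}\big(\operatorname{curv}-2\beta-|\nabla u|^2\big),\qquad
\tilde\kappa=e^{-u}(\kappa+\partial_\nu u),\qquad
|\tilde\nabla^2h-\nabla^2h|\le3|\nabla u||\nabla h|.\tag{3.1}$$
Here $\kappa$ is a principal curvature of a boundary with outward unit normal $\nu$, with $\kappa\ge0$ for convex boundaries. The function $h$ is arbitrary, and the last norm is the operator norm for $g$.

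**Lemma 3.1.** *Let $X$ be a compact Riemannian 3-manifold with nonempty, strictly convex boundary, and let $\zeta>0$. There is a smooth concave function $\phi\ge0$ on $X$ that vanishes exactly on $\partial X$. Moreover, the double $W$ of $X$ has a smooth metric for which the folding map $\pi:W\to X$ has the following properties:*

* *$\pi$ is 1-Lipschitz;*
* *if $\operatorname{curv}_X\ge-\Lambda$ at $\pi(q)$, with $\Lambda\ge0$, then $\operatorname{curv}_W\ge-\Lambda$ at $q$;*
* *$\operatorname{Vol}\pi^{-1}(A)\le2\operatorname{Vol}A+\zeta$ for every Borel set $A\subset X$.*

*Proof.* Near $\partial X$ the function $d(\cdot,\partial X)$ is smooth and concave. Let $\phi=\chi(d(\cdot,\partial X))$, where $\chi$ is smooth, concave and nondecreasing, equals the identity near 0, and is constant beyond a sufficiently small number. For $\tau>0$ put
$$W=\{(x,z)\in X\times\mathbb R:\ z^2=\tau^2\phi(x)\},\qquad\pi(x,z)=x.$$

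Extend $X$ and $\phi$ slightly beyond $\partial X$. Then $W$ is a regular level set of $z^2-\tau^2\phi$, and it is diffeomorphic to the double. This function has nonnegative Hessian along $W$, so the Gauss equation gives the curvature bound.

Each half of $W$ is a graph over $X$ with volume density at most $1+\tau|\nabla\sqrt\phi|$. Since $|\nabla\sqrt\phi|$ is integrable, the volume bound holds for small $\tau$. ∎

**Lemma 3.2.** *For each $v>0$ there is $\delta=\delta(v)\in(0,1)$ with the following property. Let $x$ be a point of a closed Riemannian 3-manifold, with $\operatorname{curv}\ge-1$ on $B(x,10)$ and $\operatorname{Vol}B(x,2)\ge v$. Then some open neighbourhood of $\overline{B(x,\delta)}$ carries a smooth function $h$ such that*
$$|\nabla h|\le1,\qquad\nabla^2h\ge\delta,\qquad h<0\ \text{ on }\overline{B(x,\delta)},\qquad\{h\le0\}\text{ is compact}.$$

*Proof.* By Bishop's inequality there is $\ell=\ell(v)\in(0,1)$ such that $A=B(x,2)\setminus B(x,\ell)$ has volume at least $v/2$. Let $\mathbb E$ denote the volume average over $q\in A$.

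Fix $y\in B(x,\ell/2)$ and a unit vector $e$ at $y$. For almost every $q$ there is a unique minimizing direction $\xi_q$ from $y$ to $q$. Volume comparison in polar coordinates at $y$ shows that the points $q\in A$ with $|\langle e,\xi_q\rangle|\le\theta$ fill a volume at most $C\theta$. Choose $\theta=\theta(v)\in(0,1)$ with $C\theta\le v/4$. Then
$$\mathbb E\,\langle e,\xi_q\rangle^2\ge a:=\theta^2/2.\tag{3.2}$$

Apply Lemma 2.1 at $x$, with $R_N=a\ell/100$ and all $\eta_k=\min\{\eta_*,a/10\}$. The sphere $S(x,R_N)$ is nonempty because $A$ is. We obtain a radius $R\in[R_0,R_N]$ and a function $f$. In the original metric, $|\nabla f|\le6/R$ and $\nabla^2f\ge-a/(10R^2)$.

For $q\in A$, the function
$$b_q=\frac{R+d_q(x)-d_q}{2R}$$
takes values in $[0,1]$ on $B(x,R)$. On this ball $\nabla^2d_q\le\coth(\ell/2)\le3/\ell$. So along a unit speed geodesic $\gamma$ in the ball,
$$(b_q^2)''\ge2(b_q')^2-\frac3{R\ell}\ge2(b_q')^2-\frac{3a}{100R^2}.$$
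At each time, $b_q'=\langle\gamma',\xi_q\rangle/(2R)$ for almost every $q$. Averaging and using (3.2), we find that $h_0=f+\mathbb E\,b_q^2$ satisfies
$$\nabla^2h_0\ge\frac a{3R^2},\qquad|\nabla h_0|\le\frac7R\qquad\text{on }B(x,R).$$

Moreover, $h_0\le2$ on $B(x,R/6)$, and $h_0>3$ on $S(x,R')$ for some $R'$ slightly less than $R$. Let $h$ be a fine smoothing of $\frac R8(h_0-\frac52)$, restricted to $B(x,R')$. It has the required properties with $\delta=\min\{R_0/6,\ a/32\}$, which depends only on $v$. ∎

### 3.2. Non-collapsed balls are small

**Theorem 3.3.** *For each $v>0$ there is $L=L(v)\ge1$ with the following property. Let $p$ be a point of a closed Riemannian 3-manifold $(M,g)$, and suppose that*
$$\operatorname{Vol}B(p,1)\ge v,\qquad\operatorname{curv}\ge-L^{-2}\ \text{ on }B(p,3L),\qquad S(p,L)\ne\emptyset.$$
*Then $B(p,1)$ is small.*

*Proof.* Let $c>0$ be a small universal constant. Put $R_0=6$ and define recursively
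$$\delta_k=\delta(v/R_k^3),\qquad\varepsilon_k=c\,\delta_k^3,\qquad R_{k+1}=10R_k/\varepsilon_k^2,$$
where $\delta(\cdot)$ comes from Lemma 3.2. Let $L=R_N$.

Lemma 2.1 provides an index $k$ and a function $f$. Rescale so that $R_k=1$, and use the notation of that lemma. Write $\delta=\delta_k$ and $\varepsilon=\varepsilon_k$, so that $\eta=\varepsilon^2$. The original unit ball lies in $B(p,\frac16)\subset\Omega_1$, so it suffices to prove that $\Omega_1\in\mathcal G$. Since $\operatorname{Vol}B\ge v/R_k^3$, Lemma 3.2 applies with the constant $\delta$ at every $x\in B$.

*Step 1: making the domain thin.* Let $y\in B$ satisfy $f(y)=m$, and put $X=\Omega_{m+\varepsilon}$. Note that $m+\varepsilon<1$. By (2.2), $f$ has no critical point in $B\cap\{f\ge m+\varepsilon\}$, because $\varepsilon>2\eta$. So $X$ is a block diffeomorphic to $\Omega_1$. Its boundary is nonempty because $X\ne M$. By Lemma 2.1(c),
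$$\operatorname{Vol}X\le C\varepsilon.$$

*Step 2: making it convex.* Wherever $\frac12d_y^2$ is differentiable, its gradient is the vector $\gamma'(1)$ of (2.2). By (2.2) and Hessian comparison, a fine smoothing $\psi$ of $\frac12d_y^2$ satisfies on $X$
$$|\psi|\le3,\qquad|\nabla\psi|\le3,\qquad\nabla^2\psi\le3,\qquad\langle\nabla\psi,\nabla f\rangle\ge f-m-3\eta.$$
Put $u=3\varepsilon\psi$ and $\tilde g=e^{2u}g$. On $\partial X$ we have $f-m-3\eta\ge\varepsilon/2$, and hence
$$\kappa+\partial_\nu u\ge\frac{-\varepsilon^2+\frac32\varepsilon^2}{|\nabla f|}>0.$$
So $(X,\tilde g)$ has strictly convex boundary.

Also $|u|$, $|\nabla u|$ and $\nabla^2u$ are at most $9\varepsilon$. By (3.1), the following hold on $X$ when $c$ is small:

* $\tilde g$ has curvature at least $-1$;
* lengths for $g$ and $\tilde g$ differ by a factor of at most 2;
* every function $h$ from Lemma 3.2 remains strictly convex for $\tilde g$, since $27\varepsilon<\delta$.

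*Step 3: doubling it.* Apply Lemma 3.1 to $(X,\tilde g)$ with $\zeta=\varepsilon$. We obtain a concave function $\phi$ and a closed manifold $W$ with
$$\operatorname{curv}_W\ge-1,\qquad\operatorname{Vol}W\le C\varepsilon\le w(\delta/2)^3,$$
provided again that $c$ is small. So $W$ satisfies hypothesis (i) of Theorem 2.2 with $r\equiv\delta/2$.

*Step 4: verifying hypothesis (ii) for $W$.* Fix $q\in W$, put $x=\pi(q)$, and take the function $h$ of Lemma 3.2 at $x$. After adding a small generic positive constant to $h$, we may assume that $\{h=0\}$ is a smooth surface transverse to $\partial X$. Let $P$ be the component of $X\cap\{h\le0\}$ that contains $x$.

On the interior of $P$, the function
$$-\log(-h)-\log\phi$$
has positive definite Hessian for $\tilde g$, and it tends to $+\infty$ at $\partial P$. All its critical points are therefore nondegenerate minima. As $\operatorname{int}P$ is connected, Morse theory shows that there is exactly one, and that $\operatorname{int}P\cong\mathbb R^3$. Thus $P$ is a contractible compact 3-manifold that embeds in $\mathbb R^3$. It is a ball by Alexander's theorem.

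Consider the open set $V=\pi^{-1}(P\cap\{h<0\})\subset W$. It consists of two copies of $P\setminus\{h=0\}$, glued along $\partial P\setminus\{h=0\}$. So it embeds in the double of $P$, which is $S^3$. Both copies are contractible, so the components of $V$ have free fundamental groups by van Kampen's theorem.

The set $\pi(B_W(q,\delta/2))$ is connected, contains $x$, and lies in $X\cap B(x,\delta)$. Hence $B_W(q,\delta/2)\subset V$. By Lemma 1.2(c), every block in this ball is small in $W$.

Theorem 2.2 now gives $W\in\mathcal G$. By Lemma 1.2(b) we have $X\in\mathcal G$, and therefore $\Omega_1\in\mathcal G$. ∎

## 4. Proof of the collapsing theorem

Let $w$ be the constant of Theorem 2.2, and let $L=L(w)$ be given by Theorem 3.3. Put
$$\omega_1=\frac w{(3L)^3},\qquad\omega=\frac{\omega_1}{40}.$$

### 4.1. The closed case

Let $M$ be closed and satisfy the hypotheses of Theorem 0.1′ with $\omega_1$ in place of $\omega$. Fix $p\in M$ and write $\rho=\rho(p)$.

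The ratio $\operatorname{Vol}B(p,r)/r^3$ is continuous in $r$. It tends to $4\pi/3>w$ as $r\to0$, and it is at most $w$ at $r=\rho/(3L)$. So there is $r=r(p)\le\rho/(3L)$ with
$$\operatorname{Vol}B(p,r)=wr^3.$$

On $B(p,3Lr)$ we have $\operatorname{curv}\ge-\rho^{-2}\ge-(Lr)^{-2}$. The sphere $S(p,Lr)$ is nonempty, since $Lr\le\frac13\operatorname{diam}M$. After rescaling, Theorem 3.3 shows that $B(p,r)$ is small. Both hypotheses of Theorem 2.2 thus hold, and $M$ is a graph-manifold.

### 4.2. The general case

Let $M$ be as in Theorem 0.1′, with $\partial M\ne\emptyset$. The radii $\rho(x)$ are at most $\operatorname{diam}M$. They are also bounded away from zero, because all balls of sufficiently small radius $r$ in $M$ have volume at least $r^3$.

Choose a smooth function $u$ with $\partial_\nu u>0$ on $\partial M$. By (3.1), the metric $\tilde g=e^{2u}g$ has strictly convex boundary. Take $u$ so small in $C^2$ that lengths change by a factor of at most 2, and that each original ball $B(x,\rho)$ has $\tilde g$-curvature at least $-4\rho^{-2}$ and $\tilde g$-volume at most $2\omega\rho^3$.

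Let $W$ be the double of $(M,\tilde g)$ given by Lemma 3.1, with $\zeta=\omega\inf\rho^3$. For $q\in W$ put $x=\pi(q)$ and $\rho'=\rho(x)/2$. Then $\rho'\le\operatorname{diam}W$ and $B_W(q,\rho')\subset\pi^{-1}(B(x,\rho))$. So the curvature on $B_W(q,\rho')$ is at least $-(\rho')^{-2}$, and
$$\operatorname{Vol}B_W(q,\rho')\le5\omega\rho^3=\omega_1(\rho')^3.$$

By §4.1, $W\in\mathcal G$. Lemma 1.2(b) gives $M\in\mathcal G$. Since $\partial M$ contains no sphere, $M$ is a graph-manifold. This proves Theorem 0.1′, and with it Theorem 0.1. ∎

**Remark 4.1.** In §4.1 the condition $\rho\le\operatorname{diam}M$ served only to make $S(p,Lr)$ nonempty. It can be dropped there at the price of quoting a theorem of Simon [Sim09], as in [KL14]. That theorem provides, for all $D,v>0$, an $\varepsilon>0$ such that every closed 3-manifold with $\operatorname{diam}\le D$, $\operatorname{Vol}\ge v$ and $\operatorname{Ric}\ge-\varepsilon$ is diffeomorphic to an isometric quotient of $S^3$, $S^2\times\mathbb R$ or $\mathbb R^3$. If $S(p,Lr)$ is empty, then $r^{-1}M$ has diameter at most $2L$, volume at least $w$, and curvature at least $-(\omega/w)^{2/3}$. So $M$ is Seifert fibred once $\omega$ is small enough. This remark is not used above.
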